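\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of long-range order in the random-field Ising model on the Dyson hierarchical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Dyson's hierarchical Ising model with decay exponent $1<\alpha<3/2$ in a random field.
Okuyama and Ohzeki obtained an explicit lower bound on its order parameter for Gaussian and Bernoulli fields, and deduced long-range order at low temperature and weak disorder.
We give a short proof of a stronger bound, valid for every centered i.i.d.\ field of finite variance.
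The idea is to leave one half of the system free and to require the other half to be at least as strongly magnetized in the same direction.
The cost of this constraint is controlled by a variance estimate, so neither coarse-graining nor exponential concentration inequalities are needed.
\end{abstract}

\noindent\textbf{Keywords:} Random-field Ising model, Dyson hierarchical lattice, long-range order

\section{Introduction}\label{sec1}

An Ising chain with ferromagnetic couplings $J(r)\propto r^{-\alpha}$ orders at low temperature when $1<\alpha\le2$.
Dyson~\cite{Dyson} proved this for $1<\alpha<2$, and Fr\"ohlich and Spencer~\cite{FS} for $\alpha=2$.
Dyson's argument passes through a hierarchical model, in which the mean squared magnetization of a block can be compared with that of its halves.

A random field moves the borderline to $\alpha=3/2$, as the Imry--Ma argument~\cite{IM} predicts.
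Aizenman and Wehr~\cite{AW} excluded a phase transition in the chain for $\alpha\ge3/2$.
Cassandro, Orlandi, and Picco~\cite{COP} established one for $3-\log3/\log2<\alpha<3/2$ when the nearest-neighbor coupling is large.
Ding, Huang, and Maia~\cite{DHM} later covered all of $1<\alpha<3/2$ by a multiscale Peierls argument.

The hierarchical model in a random field has been studied by renormalization-group and numerical methods~\cite{RB,MG,PR}.
Its long-range order for $1<\alpha<3/2$ was proved by Okuyama and Ohzeki~\cite{OO}, whose paper is the closest to this one; we know of no other proof.
Following Dyson, they cut the range of the magnetization into short intervals and force both halves of a block into the same interval.
This leaves the maximum, over all intervals, of a difference of two random free energies.
They estimate the maximum through Gaussian concentration or McDiarmid's inequality, followed by an exponential-moment calculation.

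In this paper, we prove their theorem by a shorter route.
We keep Dyson's plan of comparing consecutive levels, and we keep the observation from Ref.~\cite{OO} that restricted free energies are Lipschitz in the fields.
What changes is the restriction.
We leave the left half free and require the right half to have a magnetization of the same sign and at least the same size.
This one-sided condition has no discretization error, so there are no intervals and no parameters to tune.
Its cost is an average instead of a maximum, so a variance bound suffices.
The resulting estimate implies that of Ref.~\cite{OO}, with its explicit constants.

Section~\ref{sec2} gives the definitions and the statements, Section~\ref{sec3} contains the proofs, and Section~\ref{sec4} compares the two bounds.

\section{Model and result}\label{sec2}

At level $N\ge0$, the system consists of spins $\vec\sigma=(\sigma_1,\dots,\sigma_{2^N})\in\{-1,1\}^{2^N}$, with magnetization
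\[
M_N=\frac1{2^N}\sum_{i=1}^{2^N}\sigma_i .
\]
Write $\vec\sigma'$ and $\vec\sigma''$ for the left and right halves of $\vec\sigma$.
The hierarchical Hamiltonian is given by $H_0=0$ and
\begin{equation}\label{H}
H_N(\vec\sigma)=H_{N-1}(\vec\sigma')+H_{N-1}(\vec\sigma'')-b_NM_N^2,
\qquad b_N=2^{(2-\alpha)N}.
\end{equation}
Adding a random field of strength $h\ge0$ gives
\[
H_N^{\mathrm{RF}}(\vec\sigma)=H_N(\vec\sigma)-h\sum_{i=1}^{2^N}h_i\sigma_i .
\]
We assume only that the $h_i$ are i.i.d.\ with mean $0$ and variance $1$.
This includes the standard Gaussian and symmetric Bernoulli fields of Ref.~\cite{OO}.

Let $\E$ denote the expectation over the fields, and let
\[
\langle F\rangle_N=\frac{\Tr\bigl(Fe^{-\beta H_N^{\mathrm{RF}}}\bigr)}{\Tr e^{-\beta H_N^{\mathrm{RF}}}}
\]
be the thermal average at inverse temperature $\beta>0$, where $\Tr$ is the sum over spin configurations.
At $\beta=\infty$ we take the limit of this expression, which is the uniform average over ground states.
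The order parameter is
\[
m^2=\liminf_{N\to\infty}f_N,\qquad f_N=\E\bigl[\langle M_N^2\rangle_N\bigr],
\]
and long-range order means $m^2>0$.
For $1<\alpha<3/2$, we set
\[
A=\sum_{k=1}^\infty\frac1{b_k}=\frac{2^\alpha}{4-2^\alpha},
\qquad
B=\sum_{k=1}^\infty\frac{2^{k/2}}{b_k}=\frac{2^\alpha}{2^{3/2}-2^\alpha}.
\]

\begin{theorem}\label{thm}
Let $1<\alpha<3/2$, $h\ge0$, and $0<\beta\le\infty$. Then
\begin{equation}\label{main}
m^2\ge\inf_{N\ge0}f_N\ge1-(1+\log2)\frac A\beta-4hB .
\end{equation}
In particular, there is long-range order whenever $h<1/(4B)$ and the temperature is sufficiently low or zero.
\end{theorem}

Theorem~1 of Ref.~\cite{OO} is the Gaussian and Bernoulli case of the following consequence.

\begin{corollary}\label{cor}
Under the same assumptions, for every $c\ge2^{\alpha-2}$,
\begin{align}
m^2\ge{}&1-\frac1c\,\frac{2^\alpha}{4-2^\alpha}
-h\left(\frac{(2-\alpha)2^{1/2+\alpha}}{(2^{3/2}-2^\alpha)^2}\log2
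+\frac{2^\alpha}{2^{3/2}-2^\alpha}\log\bigl(2c^{1/2}(1+\sqrt{2\pi e})\bigr)\right)\nonumber\\
&-\frac1\beta\left(\frac{2^\alpha}{4-2^\alpha}\log(2c^{1/2})
+\frac{(2-\alpha)2^{1+\alpha}}{(4-2^\alpha)^2}\log2\right).\label{old}
\end{align}
\end{corollary}

\section{Proof of Theorem~\ref{thm}}\label{sec3}

As in Refs.~\cite{Dyson,OO}, we bound the loss $f_{N-1}-f_N$ at each level.
Fix $N\ge1$ and $\beta<\infty$, and put $K=\beta b_N$.

Let $x$ and $y$ be the magnetizations of the left and right halves, so that $M_N=(x+y)/2$.
Let $\langle\cdot\rangle'$ and $\langle\cdot\rangle''$ be the thermal averages of the two halves in isolation, each with its own fields.
They are independent copies of $\langle\cdot\rangle_{N-1}$.
Hence $x$ and $y$ have the same disorder-averaged law,
\[
\nu(a)=\E\bigl[\langle\one\{x=a\}\rangle'\bigr]=\E\bigl[\langle\one\{y=a\}\rangle''\bigr].
\]
Here and below, $a$ runs over the finitely many possible values of $x$.
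Define the tail beyond $a$, and its thermal probability in the right half, by
\[
T_a=\begin{cases}[a,1]&\text{if }a\ge0,\\ {[-1,a]}&\text{if }a<0,\end{cases}
\qquad
p(a)=\langle\one\{y\in T_a\}\rangle''\in(0,1].
\]

\begin{lemma}\label{lem1}
The loss at level $N$ satisfies
\[
K(f_{N-1}-f_N)\le\sum_a\nu(a)\,\E[-\log p(a)].
\]
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem1}}]
By Eq.~\eqref{H}, the level-$N$ Gibbs measure is the product of the measures of the two halves, reweighted by $e^{KM_N^2}$.
Moreover, $M_N^2\ge x^2$ whenever $y\in T_x$.
These two facts give the middle steps of the following chain, and Jensen's inequality gives the first and last:
\begin{align*}
K\langle M_N^2\rangle_N
&\ge-\log\bigl\langle e^{-KM_N^2}\bigr\rangle_N
=\log\bigl\langle\langle e^{KM_N^2}\rangle''\bigr\rangle'\\
&\ge\log\bigl\langle e^{Kx^2}p(x)\bigr\rangle'
\ge K\langle x^2\rangle'+\sum_a\langle\one\{x=a\}\rangle'\log p(a).
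\end{align*}
In each summand, the first factor depends only on the left fields and the second only on the right fields.
Taking expectations proves the lemma.
\end{proof}

It remains to estimate the average cost of the constraint $y\in T_x$.

\begin{lemma}\label{lem2}
We have
\[
\sum_a\nu(a)\,\E[-\log p(a)]\le1+\log2+4\beta h\,2^{N/2}.
\]
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem2}}]
Fix $a$ and write $p=p(a)$.
For each of the $2^{N-1}$ sites $i$ in the right half,
\[
\left|\frac{\partial\log p}{\partial h_i}\right|
=\beta h\left|\frac{\langle\sigma_i\one\{y\in T_a\}\rangle''}{p}-\langle\sigma_i\rangle''\right|\le2\beta h .
\]
Therefore $\log p$ is square integrable, and
\begin{equation}\label{var}
\Var(\log p)\le2^{N-1}(2\beta h)^2=s^2,\qquad\text{where } s=\sqrt2\,\beta h\,2^{N/2}.
\end{equation}
This is the standard martingale bound on the variance, also a special case of the Efron--Stein inequality~\cite[Theorem~3.1]{BLM}.
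Indeed, reveal the fields one at a time.
The increments of the conditional expectation of $\log p$ are orthogonal.
Given the earlier fields, each increment is a centered $2\beta h$-Lipschitz function of one variable of variance $1$, so its second moment is at most $(2\beta h)^2$.

Let $q=\E[p]=\nu(T_a)>0$.
The convexity of $t\log t$, the Cauchy--Schwarz inequality, and $\E[p^2]\le q$ give
\[
q\log q\le\E[p\log p]
=q\,\E[\log p]+\E\bigl[p\,(\log p-\E[\log p])\bigr]
\le q\,\E[\log p]+s\sqrt q .
\]
Dividing by $q$, we obtain
\begin{equation}\label{phi}
\E[-\log p(a)]\le\phi\bigl(\nu(T_a)\bigr),\qquad\text{where }\phi(u)=-\log u+\frac s{\sqrt u}.
\end{equation}

Now list the nonnegative values of $a$ as $a_1>a_2>\cdots$, so that $\nu(T_{a_j})=\nu(a_1)+\dots+\nu(a_j)$.
Since $\phi$ is decreasing, $\sum_j\nu(a_j)\phi(\nu(T_{a_j}))$ is a lower Riemann sum for $\int_0^w\phi$, where $w=\nu([0,1])$.
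In the same way, the negative values, listed in increasing order, give a lower Riemann sum for $\int_0^{1-w}\phi$.
Using once more that $\phi$ is decreasing, we find
\[
\sum_a\nu(a)\,\phi\bigl(\nu(T_a)\bigr)
\le\int_0^w\phi+\int_0^{1-w}\phi
\le2\int_0^{1/2}\phi
=1+\log2+2\sqrt2\,s .
\]
As $2\sqrt2\,s=4\beta h\,2^{N/2}$, the lemma follows from Eq.~\eqref{phi}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm}}]
For $\beta<\infty$, the two lemmas yield
\begin{equation}\label{rec}
f_{N-1}-f_N\le\frac{1+\log2}{\beta b_N}+\frac{4h\,2^{N/2}}{b_N}.
\end{equation}
By bounded convergence at fixed $N$, this also holds at $\beta=\infty$.
Summing over the levels and using $f_0=1$ gives Eq.~\eqref{main}.
\end{proof}

The corollary requires only a comparison of constants.

\begin{proof}[\textbf{Proof of Corollary~\ref{cor}}]
Put $X=hB$ and $Y=A/\beta$.
The right-hand side of Eq.~\eqref{old} equals $1-D$, where $D=A/c+UX+VY$ and
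\begin{align*}
U&=\log\bigl(2c^{1/2}(1+\sqrt{2\pi e})\bigr)+\frac{\sqrt2\,(2-\alpha)\log2}{2^{3/2}-2^\alpha}
\ \ge\ 3.3+\tfrac12\log c,\\
V&=\log(2c^{1/2})+\frac{2(2-\alpha)\log2}{4-2^\alpha}
\ \ge\ \log2+\tfrac12+\tfrac12\log c .
\end{align*}
For these bounds we used $\log(2+2\sqrt{2\pi e})>2.3$ and the inequality $2^t-2^\alpha\le2^t(t-\alpha)\log2$ at $t=3/2$ and $t=2$.
The latter shows that the two fractions are at least $(2-\alpha)/(3-2\alpha)\ge1$ and $1/2$, respectively.
Since $c>1/2$, both $U$ and $V$ are positive.

If $D\ge1$, there is nothing to prove.
If $D<1$, then $c>A>1$, so $U,V>1$ and hence $X+Y<1<A$.
The function $1/c+\frac12\log c$ is smallest at $c=2$, where it exceeds $0.8$. Thus
\[
D\ge\Bigl(U+\frac1c\Bigr)X+\Bigl(V+\frac1c\Bigr)Y\ge4X+(1+\log2)Y,
\]
and Eq.~\eqref{main} gives $m^2\ge1-D$.
\end{proof}

\section{Discussions}\label{sec4}

We have derived the bound of Okuyama and Ohzeki from the recurrence~\eqref{rec}, whose proof uses Jensen's inequality, the Cauchy--Schwarz inequality, and the variance bound~\eqref{var}.
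A second moment is enough because the right half only has to match a typical magnetization of the left half.
Such a value is rarely far out in the tail of their common law $\nu$.
The Riemann sum in Lemma~\ref{lem2} expresses this through the familiar fact that a tail probability, evaluated at a random sample, is stochastically at least as large as a uniform variable.

The field term in Eq.~\eqref{rec} is a constant times the Imry--Ma ratio $h2^{N/2}/b_N$.
In Ref.~\cite{OO}, the maximum over intervals multiplies this ratio by a factor of order $N$.
Removing that factor matters near $\alpha=3/2$.
At zero temperature, Eq.~\eqref{main} gives order for $h<(2^{3/2-\alpha}-1)/4$, a range of size proportional to $3/2-\alpha$, whereas the range given by Eq.~\eqref{old} has size $O((3/2-\alpha)^2)$.
We do not claim that Eq.~\eqref{main} is optimal.

The two lemmas use nothing about $b_N$ except its positivity.
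Consequently, any positive couplings with $\sum_N2^{N/2}/b_N<\infty$ produce long-range order at low temperature and weak disorder.
The argument does rely on the hierarchical form of the interaction, and it does not reprove the theorem of Ding, Huang, and Maia~\cite{DHM} for the translation-invariant chain.

\begin{thebibliography}{99}

\bibitem{Dyson}
F.~J. Dyson, Existence of a phase-transition in a one-dimensional Ising ferromagnet, Commun. Math. Phys. \textbf{12}, 91--107 (1969).

\bibitem{FS}
J. Fr\"ohlich and T. Spencer, The phase transition in the one-dimensional Ising model with $1/r^2$ interaction energy, Commun. Math. Phys. \textbf{84}, 87--101 (1982).

\bibitem{IM}
Y. Imry and S.-K. Ma, Random-field instability of the ordered state of continuous symmetry, Phys. Rev. Lett. \textbf{35}, 1399--1401 (1975).

\bibitem{AW}
M. Aizenman and J. Wehr, Rounding effects of quenched randomness on first-order phase transitions, Commun. Math. Phys. \textbf{130}, 489--528 (1990).

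\bibitem{COP}
M. Cassandro, E. Orlandi, and P. Picco, Phase transition in the 1d random field Ising model with long range interaction, Commun. Math. Phys. \textbf{288}, 731--744 (2009).

\bibitem{DHM}
J. Ding, F. Huang, and J. Maia, Phase transitions in low-dimensional long-range random field Ising models, arXiv:2412.19281.

\bibitem{RB}
G.~J. Rodgers and A.~J. Bray, Critical behaviour of Dyson's hierarchical model with a random field, J. Phys. A \textbf{21}, 2177 (1988).

\bibitem{MG}
C. Monthus and T. Garel, Random field Ising model: statistical properties of low-energy excitations and of equilibrium avalanches, arXiv:1106.1742.

\bibitem{PR}
G. Parisi and J. Rocchi, Critical exponents of the random field hierarchical model, Phys. Rev. B \textbf{90}, 024203 (2014).

\bibitem{OO}
M. Okuyama and M. Ohzeki, Existence of long-range order in random-field Ising model on Dyson hierarchical lattice, arXiv:2410.11515.

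\bibitem{BLM}
S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence} (Oxford University Press, Oxford, 2013).

\end{thebibliography}

\end{document}
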